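\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notations}[theorem]{Notations}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HS}{\mathsf{H}}
\DeclareMathOperator{\HL}{\mathsf{HL}}
\DeclareMathOperator{\CL}{\mathsf{CL}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}

\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}

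\begin{document}

\title{Lie algebras with finite dimensional Leibniz homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $k$ be an algebraically closed field of characteristic zero and $\fg$ a
finite dimensional Lie algebra whose radical has a positive grading compatible with a Levi factor
$\fs$. We express the Leibniz homology of $\fg$ in terms of its Lie algebra cohomology relative to
$\fs$, and we determine exactly when it vanishes in all large degrees. The strong conjecture of
Pirashvili predicts that only semisimple algebras have this property. We show that the derived
algebras of most maximal parabolic subalgebras have the Leibniz homology of a sphere. This gives
counterexamples whose radicals have any nilpotency class from one to six.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic zero and $\fg$ a finite dimensional Lie
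algebra over $k$. The Leibniz homology $\HL_*(\fg)$ is defined by a complex built on the tensor
powers of $\fg$, and so it can be nonzero in infinitely many degrees. Ntolo~\cite{N} and
Pirashvili~\cite{P1} proved that it vanishes in positive degrees when $\fg$ is semisimple.
Pirashvili proposed two converses (\cite{P2}; see also~\cite{P3}). According to his weak
conjecture, $\fg$ is semisimple if $\HL_n(\fg)=0$ for all $n>0$. According to his strong
conjecture, it suffices that $\HL_n(\fg)=0$ for all large $n$. In this work we study the second
one.

\smallskip

We say that $\fg$ has \emph{graded radical} if it is given a Lie algebra grading
$\fg=\bigoplus_{i\ge 0}\fg_i$ in which $\fs=\fg_0$ is semisimple or zero. The radical is then
$\fr=\bigoplus_{i>0}\fg_i$. Such gradings exist on all algebras with abelian or two step nilpotent
radical, on Carnot algebras and on the derived algebras of parabolic subalgebras. Our main result
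is Theorem~\ref{th3.4}, which gives
\[
\sum_{n\ge 0}\dim\HL_n(\fg)\,t^n=\frac{h(t)}{h(t)-t\,m(t)},
\]
where $h(t)$ and $m(t)$ are the Poincar\'e polynomials of $\HS^*(\fg,\fs)$ and
$\HS^*(\fg,\fs;\fg^*)$. It follows that the hypothesis of the strong conjecture holds if and only
if $m(1)=h(1)-1$. In Theorem~\ref{th4.2} we verify this equality for a large family of
non-semisimple algebras.

\smallskip

The closest earlier work is that of Lodder~\cite{L1,L2}. He obtained a structure theorem, under
additional hypotheses, for extensions of a simple Lie algebra by an abelian ideal, and he computed
the Leibniz homology of the classical affine Lie algebras. His answers for $\fsl_n\ltimes k^n$ and
$\fsp_{2n}\ltimes k^{2n}$ are finite dimensional. So they already contradict the strong conjecture,
although it is still stated as a conjecture in the later note~\cite{P3}. What we add is an
unconditional formula for graded radicals of any nilpotency class, the resulting characterization
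of the algebras with graded radical for which the conjecture fails, and counterexamples with
non-abelian radical. We do not settle the weak conjecture. A counterexample to it has no outer
derivations (see~\cite{B-W}), and so it cannot have graded radical.

\smallskip

The contents of the sections are as follows.

\smallskip

Section~2 collects the published results that we need.

\smallskip

In Section~3 we prove the formula. We recover the Leibniz complex from the quotient of the Weil
algebra by the square of the ideal of curvatures, which is a square zero extension of the
Chevalley--Eilenberg algebra. This can be viewed as an explicit form of the comparison spectral
sequences of~\cite{P1}, and of the description of Leibniz cohomology by differential graded Lie
algebras in~\cite{M}. The differential that we use is the BRST differential of~\cite{Ka}. Then we
contract with the Euler derivation, as is done for the cyclic homology of graded algebras
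in~\cite{G}. This replaces the square zero extension by a trivial one, whose bar construction is a
tensor algebra. Two technical proofs are postponed to Appendix~A.

\smallskip

In Section~4 we construct the counterexamples, using Kostant's theorem and an estimate on the
lengths of weights. We also decide the question for all the parabolic subalgebras of $\fsl_n$.

\begin{notations}\label{not1.1} Let $\fg=\fs\ltimes\fr$ be a Lie algebra with graded radical.

\begin{enumerate}

\item We fix a basis $(e_a)$ of $\fg$ with $e_a\in\fg_{w_a}$, and we write
$[e_b,e_c]=c^a_{bc}e_a$. Repeated indices are summed, except for the index of a weight $w_a$.

\smallskip

\item We let $(\theta^a)$ denote the dual basis. We identify $\fr^*$ with the span of the
$\theta^a$ such that $w_a>0$. The weight of $\theta^{a_1}\cdots\theta^{a_q}\in\Lambda\fg^*$ is
$w_{a_1}+\cdots+w_{a_q}$.

\smallskip

\item Complexes are graded cohomologically, $V[1]^n=V^{n+1}$, and $T(V)$ is the tensor algebra of
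$V$. We use the Koszul sign rule, and brackets of operators are graded commutators.
\end{enumerate}
\end{notations}

\section{Preliminaries}
Here we fix our conventions and state the results that will be quoted later.

\subsection{Leibniz cohomology}
Let $\CL^n=(\fg^{\ot n})^*$. The Leibniz cohomology $\HL^*(\fg)$ is the cohomology of $\CL$ with
respect to the differential
\[
(d_L\varphi)(x_0,\dots,x_n)=\sum_{i<j}(-1)^{i+1}
\varphi(x_0,\dots,\widehat{x_i},\dots,x_{j-1},[x_i,x_j],x_{j+1},\dots,x_n).
\]
Up to signs and reversal of the factors this is the complex of~\cite{L-P}. The space $\HL^n(\fg)$
is the dual of $\HL_n(\fg)$. For $x\in\fg$ put
\begin{align*}
(\iota_x\varphi)(x_1,\dots,x_{n-1})&=\varphi(x,x_1,\dots,x_{n-1}),\\
(L_x\varphi)(x_1,\dots,x_n)&=-\sum_j\varphi(x_1,\dots,[x,x_j],\dots,x_n).
\end{align*}
It follows directly from the definitions that
\begin{equation}
[d_L,\iota_x]=L_x,\qquad [L_x,\iota_y]=\iota_{[x,y]}\qquad\text{and}\qquad
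[L_x,L_y]=L_{[x,y]}.\label{eq1}
\end{equation}
In particular $L_x$ commutes with $d_L$ and acts as zero on $\HL^*(\fg)$.

\subsection{Relative Lie algebra cohomology}
Let $V$ be a finite dimensional $\fg$-module. The relative cohomology $\HS^*(\fg,\fs;V)$ is the
cohomology of the subcomplex $(\Lambda\fr^*\ot V)^{\fs}$ of the Chevalley--Eilenberg complex
$\Lambda\fg^*\ot V$, and it equals $\HS^*(\fr,V)^{\fs}$. We omit $V$ when $V=k$. By the theorem of
Hochschild and Serre~\cite{H-S}, inflation along $\fg\to\fs$ and the product give an isomorphism
\begin{equation}
\HS^*(\fs)\ot\HS^*(\fg,\fs;V)\simeq\HS^*(\fg,V).\label{eq2}
\end{equation}
We also use Whitehead's theorems $\HS^*(\fs,\fs^*)=0$ and $\HS^1(\fs)=\HS^2(\fs)=0$. Finally, since
$\fr$ is nilpotent and $\fs$ acts trivially on $\Lambda^{\dim\fr}\fr$, Poincar\'e duality gives
\begin{equation}
\HS^q(\fg,\fs;V)^*\simeq\HS^{\dim\fr-q}(\fg,\fs;V^*).\label{eq3}
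\end{equation}

\subsection{Semifree modules}
A module $Y$ over a differential graded algebra $A$ is semifree if it is the union of a chain of
submodules $0=Y_{-1}\subseteq Y_0\subseteq\cdots$ in which each $Y_j/Y_{j-1}$ is the tensor product
of $A$ with a complex of vector spaces. In this case $-\ot_AY$ preserves quasi-isomorphisms, and
morphisms with source $Y$ can be lifted through surjective quasi-isomorphisms \cite[\S6]{F-H-T}.

\subsection{Kostant's theorem}\label{sKostant}
Let $\fG$ be a simple Lie algebra and $\fp=\fl\ltimes\fr$ a standard parabolic subalgebra, where
$\fr$ is a sum of positive root spaces. Let $\rho$ be half the sum of the positive roots, and let
$\mathcal W^{\fp}$ be the set of elements $w$ of the Weyl group such that $w^{-1}\ga>0$ for every
positive root $\ga$ of $\fl$.

\begin{theorem}[\cite{Ko}]\label{th2.1} The $\fl$-module $\HS^q(\fr)$ is the direct sum of the
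simple modules with highest weights $w\rho-\rho$, where $w$ runs over the elements of length $q$ of
$\mathcal W^{\fp}$.
\end{theorem}

\section{The Leibniz cohomology of a Lie algebra with graded radical}
Throughout this section $\fg=\fs\ltimes\fr$ has graded radical. We first obtain the Leibniz complex
from a resolution of $\Lambda\fg^*$. Then we construct a second resolution, which uses the grading,
and we compare the two.

\subsection{The truncated Weil algebra}
Let $W$ be the graded commutative algebra with generators $\theta^a$ of degree $1$ and $u^a$ of
degree $2$, subject to the relations $u^au^b=0$. Its differential is $d=\de+\partial$, where $\de$
and $\partial$ are the derivations given by
\[
\de\theta^a=-\tfrac12c^a_{bc}\theta^b\theta^c,\qquad \de u^a=-c^a_{bc}\theta^bu^c,\qquad
\partial\theta^a=u^a\qquad\text{and}\qquad\partial u^a=0.
\]
Thus $W=\Lambda\fg^*\oplus M$, where $M=\Lambda\fg^*\ot\fg^*$ is the square zero ideal generated by
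the $u^a$. The quotient $W/M$ is the Chevalley--Eilenberg algebra $(\Lambda\fg^*,\de)$. The complex
$(M,\de)$ is the Chevalley--Eilenberg complex with coefficients in $\fg^*$, with the $q$-cochains
placed in degree $q+2$. Moreover $\de\partial=-\partial\de$.

\smallskip

Let $X=W\ot\CL$, endowed with the operator
\[
D=d\ot 1+1\ot d_L+\theta^a\ot L_{e_a}-u^a\ot\iota_{e_a},
\]
and let $\epsilon\colon X\to\Lambda\fg^*$ be the tensor product of the projections $W\to W/M$ and
$\CL\to\CL^0=k$.

\begin{proposition}\label{pr3.1} The pair $(X,D)$ is a differential graded $W$-module, and
$\epsilon$ is a surjective quasi-isomorphism of $W$-modules.
\end{proposition}

\begin{proof} See Appendix~A.
\end{proof}

For a differential graded $W$-module $U$ we put $\ov U=U/W^{>0}U$. Note that $\ov X=(\CL,d_L)$.
Assume that $U$ is bounded below and free as a graded $W$-module. The finite filtration by the
subcomplexes $W^{\ge p}U$ gives a spectral sequence
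\[
E_1^{pq}=W^p\ot\HS^q(\ov U)\Longrightarrow\HS^{p+q}(U).
\]
We call such a module \emph{untwisted} if $d_1\colon E_1^{0q}\to E_1^{1q}$ is zero for all $q$. For
$U=X$ this map sends $[\varphi]$ to $\theta^a\ot[L_{e_a}\varphi]$. Hence $X$ is untwisted,
by~\eqref{eq1}.

\begin{lemma}\label{le3.2} If $\phi\colon Z\to X$ is a quasi-isomorphism between untwisted
$W$-modules, then $\ov\phi\colon\ov Z\to\ov X$ is a quasi-isomorphism.
\end{lemma}

\begin{proof} See Appendix~A.
\end{proof}

\subsection{The Euler contraction}
Consider the relative complexes
\[
R=(\Lambda\fr^*)^{\fs}\subseteq\Lambda\fg^*\qquad\text{and}\qquad
P=(\Lambda\fr^*\ot\fg^*)^{\fs}\subseteq M.
\]
The map $\partial$ is $\fs$-linear and sends $\Lambda\fr^*$ into $\Lambda\fr^*\ot\fg^*$. Therefore
$R\oplus P$ is a differential graded subalgebra of $W$. We let $R_+$ denote the part of $R$ of
positive degree, which is also its part of positive weight. Define
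\[
\kappa\colon M\to\Lambda\fg^*\qquad\text{by}\qquad\kappa(\omega u^a)=w_a\theta^a\omega
\quad\text{for }\omega\in\Lambda\fg^*.
\]
Since $\fs$ preserves the grading of $\fg$, the map $\kappa$ is $\fs$-linear, and it sends $P$ into
$R_+$. Let $K=P\cap\ker\kappa$ and $A=k\oplus K$.

\begin{lemma}\label{le3.3} The following assertions hold:

\begin{enumerate}

\item $\kappa\de=-\de\kappa$, and $\kappa\partial$ multiplies each homogeneous element of
$\Lambda\fg^*$ by its weight. Consequently $P=K\oplus\partial R_+$ as complexes.

\smallskip

\item $A$ is a differential graded subalgebra of $R\oplus P$, and the inclusion is a
quasi-isomorphism.

\smallskip

\item There is a graded space $H$ of cocycles of $W$ such that the multiplication maps
$H\ot A\to W$ and $H\ot R\to W/M$ are quasi-isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof} 1)\enspace If $c^a_{bc}\ne0$, then $w_a=w_b+w_c$. Using this and the antisymmetry of
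$c^a_{bc}$ in $b$ and $c$, we obtain
\[
\kappa\de u^a=\sum_{b,c}w_c\,c^a_{bc}\theta^b\theta^c=\tfrac12w_a\,c^a_{bc}\theta^b\theta^c
=-\de\kappa u^a.
\]
Since $\kappa(\omega x)=(-1)^{|\omega|}\omega\kappa(x)$ for $\omega\in\Lambda\fg^*$ and $x\in M$,
the first equality follows. The second one is obtained by applying $\kappa$ to
\[
\partial(\theta^{a_1}\cdots\theta^{a_q})=\sum_j(-1)^{j-1}
\theta^{a_1}\cdots\widehat{\theta^{a_j}}\cdots\theta^{a_q}u^{a_j}.
\]
As $k$ has characteristic zero, $\kappa\partial$ is bijective on $R_+$. This gives the
decomposition of $P$.

\smallskip

\noindent 2)\enspace By item~(1), $K$ is a subcomplex of $W$, and $K^2\subseteq M^2=0$. So $A$ is a
differential graded subalgebra. Moreover $R\oplus P=A\oplus(R_+\oplus\partial R_+)$. The second
summand is a subcomplex, and it is acyclic because it is the cone of the isomorphism
$\partial\colon R_+\to\partial R_+$.

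\smallskip

\noindent 3)\enspace The $\theta^a$ and $u^a$ with $w_a=0$ generate a differential graded
subalgebra $W_0$, which is the truncated Weil algebra of $\fs$. Since $\HS^*(\fs,\fs^*)=0$, the
projection $W_0\to\Lambda\fs^*$ is a quasi-isomorphism. Choose a graded space $H$ of cocycles of
$W_0$ that maps isomorphically onto $\HS^*(\fs)$. Multiplication gives a morphism from the short
exact sequence
\[
0\to H\ot P\to H\ot(R\oplus P)\to H\ot R\to0
\]
to the sequence $0\to M\to W\to W/M\to0$. By~\eqref{eq2}, applied to $V=\fg^*$ and $V=k$, the two
outer maps are quasi-isomorphisms. Hence so is the middle one, and we conclude by item~(2).
\end{proof}

By item~(1), $\kappa$ induces surjections $\HS^q(\fg,\fs;\fg^*)\to\HS^{q+1}(\fg,\fs)$ for $q\ge0$.
Their kernels are the spaces $N^q=\HS^{q+2}(K)$. We let $N$ denote the graded space that has $N^q$
in degree $q+1$, so that $N=\HS^*(K[1])$. We also put
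\[
h(t)=\sum_q\dim\HS^q(\fg,\fs)\,t^q\qquad\text{and}\qquad
m(t)=\sum_q\dim\HS^q(\fg,\fs;\fg^*)\,t^q.
\]

\subsection{The formula}

\begin{theorem}\label{th3.4} There is an isomorphism of graded vector spaces
\[
\HL^*(\fg)\simeq T(N)\ot\HS^*(\fg,\fs).
\]
Consequently,
\[
\sum_{n\ge0}\dim\HL_n(\fg)\,t^n=\frac{h(t)}{h(t)-t\,m(t)}.
\]
\end{theorem}

\begin{proof} We consider $R$ as an $A$-module through the projection $R\oplus P\to R$. Then $K$
acts as zero on $R$. Let
\[
Y=A\ot T(K[1])\ot R\longrightarrow R
\]
be the normalized bar resolution. It is semifree, as one sees by filtering by tensor length. Since
$K^2=0$ and $KR=0$, its differential is the sum of the internal differentials and of the single bar
term that multiplies the first factor $K[1]$ into $A$.

The $W$-module $Z=W\ot_AY$ is semifree, and $\ov Z$ is the tensor product of complexes
$T(K[1])\ot R$. Since $K\subseteq W^{\ge2}$, the module $Z$ is bounded below and untwisted. The map
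$Y\to R\subseteq W/M$ is $A$-linear, and so it extends to a morphism of $W$-modules
$\zeta\colon Z\to W/M$.

We claim that $\zeta$ is a quasi-isomorphism. The map $H\ot A\to W$ is a quasi-isomorphism of right
$A$-modules, by Lemma~\ref{le3.3}. Tensoring with $Y$ we get a quasi-isomorphism $H\ot Y\to Z$. Its
composition with $\zeta$ is
\[
H\ot Y\longrightarrow H\ot R\longrightarrow W/M,
\]
which is a quasi-isomorphism by the same lemma. This proves the claim.

By Proposition~\ref{pr3.1} we can lift $\zeta$ to a morphism of $W$-modules $\phi\colon Z\to X$
such that $\epsilon\phi=\zeta$. Then $\phi$ is a quasi-isomorphism, and by Lemma~\ref{le3.2} so is
\[
\ov\phi\colon T(K[1])\ot R\longrightarrow\CL.
\]
The first assertion now follows from the K\"unneth formula. Finally,
\[
\dim N^q=\dim\HS^q(\fg,\fs;\fg^*)-\dim\HS^{q+1}(\fg,\fs).
\]
So the Poincar\'e polynomial of $N$ is $t\,m(t)-h(t)+1$, and the Poincar\'e series of $T(N)$ is
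$1/(h(t)-t\,m(t))$.
\end{proof}

For instance, if $\fg$ is abelian of dimension $n$, then $h(t)=(1+t)^n$ and $m(t)=n\,h(t)$, and we
recover the series $1/(1-nt)$.

\subsection{Vanishing in large degrees}

\begin{corollary}\label{co3.5} We have $m(1)\ge h(1)-1$, and there are three possibilities:

\begin{enumerate}

\item If $m(1)=h(1)-1$, then $\HL^*(\fg)\simeq\HS^*(\fg,\fs)$. In this case $\dim\fr$ is the last
degree in which $\HL_*(\fg)$ is nonzero.

\smallskip

\item If $m(1)=h(1)$, then the sequence $\dim\HL_n(\fg)$ is eventually periodic and it has
infinitely many nonzero terms.

\smallskip

\item If $m(1)>h(1)$, then $\sum_{i\le n}\dim\HL_i(\fg)$ grows exponentially with $n$.
\end{enumerate}
In particular $\HL_n(\fg)=0$ for all large $n$ if and only if $m(1)=h(1)-1$.
\end{corollary}

\begin{proof} The space $N$ lies in positive degrees and has dimension $m(1)-h(1)+1$. The three
cases are those in which this dimension is zero, one, or at least two. By~\eqref{eq3}, the last
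nonzero group $\HS^q(\fg,\fs)$ is the one with $q=\dim\fr$.
\end{proof}

The algebras in the first case are very constrained.

\begin{corollary}\label{co3.6} Assume that $\fr\ne0$ and that $\HL_n(\fg)=0$ for all large $n$.
Then $\fg$ is perfect, its center is zero, its space of outer derivations has dimension one, and
$\HS^2(\fg,\fg)=0$.
\end{corollary}

\begin{proof} If $\fg$ is not perfect, then the one dimensional Lie algebra is a retract of $\fg$,
and so $\HL_n(\fg)\ne0$ for all $n$. Hence $\fg$ is perfect and $\HS^1(\fg,\fs)=0$. Let
$r=\dim\fr$. Since $N=0$, two applications of~\eqref{eq3} give
\[
\dim\HS^q(\fg,\fs;\fg)=\dim\HS^{r-q}(\fg,\fs;\fg^*)=\dim\HS^{r-q+1}(\fg,\fs)
=\dim\HS^{q-1}(\fg,\fs)
\]
for $0\le q\le r$. For $q>r$ the left hand side is zero. By~\eqref{eq2} and Whitehead's theorems,
$\HS^q(\fg,\fg)\simeq\HS^q(\fg,\fs;\fg)$ for $q\le2$. So these three groups have dimensions $0$,
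$1$ and $0$.
\end{proof}

\section{Derived algebras of parabolic subalgebras}
We keep the notations of Subsection~\ref{sKostant}, and we assume that $\fp\ne\fG$. Let
$\fs=[\fl,\fl]$ and
\[
\fg=[\fp,\fp]=\fs\ltimes\fr.
\]
We give to each root space the sum of the coefficients of the simple roots that are not roots of
$\fl$. With this grading $\fg$ has graded radical.

The center of $\fl$ acts faithfully on $\fg$ by diagonalizable derivations that vanish on $\fs$. An
inner derivation that vanishes on $\fs$ is given by an element of $\fr$, and so it is nilpotent.
Hence the center of $\fl$ embeds into the space of outer derivations of $\fg$. By
Corollary~\ref{co3.6}, the Leibniz homology of $\fg$ can be finite dimensional only if $\fp$ is
maximal.

\subsection{Maximal parabolic subalgebras}
From now on $\fp$ is maximal. Let $\al$ be the simple root that is not a root of $\fl$, and let
$\varpi$ be the corresponding fundamental weight. The sum of the roots of $\fr$ is $c\varpi$, for a
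positive integer $c$. Thus $\rho=\rho_{\fl}+\frac c2\varpi$, where $\rho_{\fl}$ is half the sum of
the positive roots of $\fl$. Since $\rho_{\fl}$ is orthogonal to $\varpi$,
\begin{equation}
|\rho+j\varpi|^2-|\rho|^2=j(j+c)\,|\varpi|^2\qquad\text{for all $j\in\mathbb Z$.}\label{eq4}
\end{equation}
Let $w_0$ and $w_{\fl}$ be the longest elements of the Weyl groups of $\fG$ and $\fl$, and put
$w_1=w_{\fl}w_0$. This is the longest element of $\mathcal W^{\fp}$. It has length $\dim\fr$, and
$w_1\rho=\rho-c\varpi$.

The $\fl$-module $\fg$ is a direct sum of simple modules, which remain simple over $\fs$. Their
highest weights are pairwise different positive roots. We let $B$ denote the set of these roots.

\begin{lemma}\label{le4.1} We have $h(t)=1+t^{\dim\fr}$. Moreover $m(1)$ is at most the number of
pairs $(w,\be)\in\mathcal W^{\fp}\times B$ such that $w\rho-\rho-\be\in\mathbb Z\varpi$.
\end{lemma}

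\begin{proof} Two simple $\fl$-modules with integral highest weights are isomorphic over $\fs$ if
and only if these weights differ by an element of $\mathbb Z\varpi$. So, by Theorem~\ref{th2.1},
$\HS^*(\fr)^{\fs}$ has a basis indexed by the $w\in\mathcal W^{\fp}$ such that
$w\rho=\rho+j\varpi$ for some $j$. By~\eqref{eq4} this forces $j=0$ or $j=-c$, that is, $w=1$ or
$w=w_1$. This gives $h(t)$.

The $\fg$-module $\fg^*$ has a filtration whose subquotients are the $\fg_i^*$, with trivial action
of $\fr$. Therefore
\[
m(1)=\dim\HS^*(\fr,\fg^*)^{\fs}\le\sum_i\dim\Hom_{\fs}\bigl(\fg_i,\HS^*(\fr)\bigr).
\]
By Theorem~\ref{th2.1}, the right hand side is the number of pairs in the statement.
\end{proof}

We normalize the scalar product in such a way that the highest root $\vartheta$ satisfies
$|\vartheta|^2=2$. The dual Coxeter number of $\fG$ is then $h^\vee=(\rho,\vartheta)+1$.

\begin{theorem}\label{th4.2} If $(c-1)\,|\varpi|^2>2h^\vee$, then
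\[
\HL_n(\fg)\simeq\begin{cases}k&\text{if $n=0$ or $n=\dim\fr$,}\\ 0&\text{otherwise.}\end{cases}
\]
In particular $\fg$ is a counterexample to the strong conjecture of Pirashvili.
\end{theorem}

\begin{proof} By Corollary~\ref{co3.5} and Lemma~\ref{le4.1}, it suffices to show that there is at
most one pair $(w,\be)$, with $\be$ a positive root, such that
\begin{equation}
w\rho-\be=\rho+j\varpi\qquad\text{for some $j\in\mathbb Z$.}\label{eq5}
\end{equation}
Let $\ga=w^{-1}\be$. Taking lengths in~\eqref{eq5} and using~\eqref{eq4}, we obtain
\[
j(j+c)\,|\varpi|^2=|\ga|^2-2(\rho,\ga).
\]
Every root $\ga$ satisfies $|\ga|^2\le2$ and $|(\rho,\ga)|\le(\rho,\vartheta)$. So the absolute
value of the right hand side is at most $2h^\vee$. On the other hand $|j(j+c)|\ge c-1$ for every
integer $j$ different from $0$ and $-c$. By our hypothesis, $j=0$ or $j=-c$.

If $j=0$, then $w\rho=\rho+\be$. This is impossible, because $\rho-w\rho$ is a sum of positive
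roots. Hence $j=-c$ and $2(\rho,\ga)=|\ga|^2$. The last equality says that the coroot of $\ga$ has
height one, so that $\ga$ is simple. Let $s_\ga$ be its reflection. Then~\eqref{eq5} becomes
\[
ws_\ga\rho=w(\rho-\ga)=\rho-c\varpi=w_1\rho.
\]
Therefore $w=w_1s_\ga$ and $\be=-w_1\ga=w_{\fl}(-w_0\ga)$. Now $-w_0\ga$ is a simple root, and
$w_{\fl}$ sends the simple roots of $\fl$ to negative roots. Since $\be$ is positive, it must be
$-w_0\ga=\al$. This determines $\ga$, and hence $w$ and $\be$.
\end{proof}

\begin{example} Let $\fG=\fso_n$ and let $\fp$ be the stabilizer of an isotropic subspace $U$ of
dimension $a$, where $n\ge2a+3$. Then
\[
\fg=(\fsl(U)\times\fso(V))\ltimes(U\ot V\oplus\Lambda^2U),\qquad\text{with }\dim V=n-2a.
\]
Here $|\varpi|^2=a$, $c=n-a-1$ and $h^\vee=n-2$, and the hypothesis of Theorem~\ref{th4.2} reads
$(a-2)(n-2)>a^2$. It is satisfied for every $a\ge3$ and all large $n$.

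Similarly, for the stabilizer of an isotropic subspace of dimension $a<n$ in $\fsp_{2n}$ we have
$|\varpi|^2=a/2$, $c=2n-a+1$ and $h^\vee=n+1$. The hypothesis reads $a(2n-a)>4(n+1)$, and again it
is satisfied for every $a\ge3$ and all large $n$. In both families the radical is two step
nilpotent and not abelian.
\end{example}

\begin{example} Let $\fG$ be of type $E_8$, so that $2h^\vee=60$. With the numbering of Bourbaki we
have the following values, where the class of $\fr$ is its nilpotency class.
\[
\begin{array}{c|ccccccc}
\al&\al_1&\al_2&\al_3&\al_4&\al_5&\al_6&\al_7\\ \hline
|\varpi|^2&4&8&14&30&20&12&6\\
c&23&17&13&9&11&14&19\\
\dim\fr&78&92&98&106&104&97&83\\
\text{class of }\fr&2&3&4&6&5&4&3
\end{array}
\]
Theorem~\ref{th4.2} applies in these seven cases. For $\al_8$ the radical is a Heisenberg algebra
and $\fg$ has nonzero center. So its Leibniz homology is infinite dimensional, by
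Corollary~\ref{co3.6}.
\end{example}

\subsection{The special linear algebras}
The hypothesis of Theorem~\ref{th4.2} is not necessary. In type $A$ we can give the complete
answer. The case $a=1$ of the next result is the computation of Lodder mentioned in the
introduction.

\begin{proposition}\label{pr4.5} Let $\fp$ be a proper parabolic subalgebra of $\fsl_n$ and let
$\fg=[\fp,\fp]$. The Leibniz homology of $\fg$ is finite dimensional if and only if $\fp$ has two
blocks, of sizes $(a,b)$ different from $(1,1)$ and $(2,2)$. In this case it is $k$ in degrees $0$
and $ab$, and zero in the other degrees.
\end{proposition}

\begin{proof} We already know that $\fp$ must have two blocks. If $(a,b)=(1,1)$, then $\fg$ is not
perfect. If $(a,b)=(2,2)$, then $\fg=\fso_4\ltimes k^4$, and the bracket $\Lambda^2k^4\to\fso_4$ of
$\fso_5$ is a relative $2$-cocycle with values in $\fg$. It lowers the grading by two, while
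relative $1$-cochains lower it by at most one. Hence $\HS^2(\fg,\fg)\ne0$. So
Corollary~\ref{co3.6} excludes both cases.

In the remaining cases it suffices to show that there is at most one pair as in Lemma~\ref{le4.1}.
Write $\rho=(n,n-1,\dots,1)$. The weights $w\rho$ with $w\in\mathcal W^{\fp}$ are the arrangements
\[
(x_1>\cdots>x_a\mid y_1>\cdots>y_b)
\]
of $\{1,\dots,n\}$. The condition in the lemma prescribes the differences between consecutive terms
within each block.

Assume that $\be$ is the highest root of $\fsl_a$. Then the $y_i$ form an interval. So at most one
of the differences $x_i-x_{i+1}$ exceeds $1$, and in that case it equals $b+1$. But the condition
requires two differences equal to $2$ if $a\ge3$, and one difference equal to $3$ if $a=2$. Hence
$(a,b)=(2,2)$, which has been excluded. The same argument applies to the highest root of $\fsl_b$.

The only other element of $B$ is the highest root of $\fsl_n$. For it the condition is that
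$x_1-x_2=2$ if $a\ge2$, that $y_{b-1}-y_b=2$ if $b\ge2$, and that all the other differences are
$1$. If $a=1$ or $b=1$ this clearly determines the arrangement. Assume that $a,b\ge2$. Then
$x_1-1=y_j$ for some $j$, and both neighbours of $y_j$ belong to the first block. If $j<b$, then
the interval $\{y_1,\dots,y_{b-1}\}$ reduces to $y_j$. So $b=2$ and $y_2=x_2-1$, which implies that
$a=2$. Therefore $j=b$, and the arrangement is determined by
\[
y_1>\cdots>y_{b-1}>x_1>y_b>x_2>\cdots>x_a.\qedhere
\]
\end{proof}

\appendix
\section{}
Here we give the two proofs that were postponed in Section~3.

\bigskip

\noindent{\bf Proof of Proposition~\ref{pr3.1}.}\enspace Write $L_a=L_{e_a}$ and
$\iota_a=\iota_{e_a}$, and omit the tensor signs. The operators $d_L$, $\theta^aL_a$ and
$u^a\iota_a$ are $W$-linear in the graded sense, and so $D$ satisfies the Leibniz rule.
By~\eqref{eq1}, the terms of $D^2$ that do not vanish identically are
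\begin{alignat*}{2}
[d,\theta^aL_a]&=u^aL_a-\tfrac12c^a_{bc}\theta^b\theta^cL_a,&\qquad
(\theta^aL_a)^2&=\tfrac12c^a_{bc}\theta^b\theta^cL_a,\\
[d_L,-u^a\iota_a]&=-u^aL_a,&\qquad [d,-u^a\iota_a]&=c^a_{bc}\theta^bu^c\iota_a,\\
[\theta^bL_b,-u^c\iota_c]&=-c^a_{bc}\theta^bu^c\iota_a.&&
\end{alignat*}
Their sum is zero. Note that the $\iota_a$ do not anticommute. The term $(u^a\iota_a)^2$ vanishes
because $u^au^b=0$.

The kernel $M\ot\CL+W\ot\CL^{>0}$ of $\epsilon$ is stable under $D$, and $D$ induces $\de$ on the
quotient. So $\epsilon$ is a surjective morphism of $W$-modules.

Consider an element of $X$ that has degree $p$ in the $\theta^a$, degree $e$ in the $u^a$ and
degree $n$ in $\CL$. We give it the order $p+2e+2n$. The operator $u^a\iota_a$ preserves the order,
and all the other summands of $D$ increase it. We filter $X$ by the order and $\Lambda\fg^*$ by the
degree. These filtrations are finite in each degree, and $\epsilon$ respects them. The graded
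complex associated with $X$ is the tensor product of $(\Lambda\fg^*,0)$ with the direct sum of
$\CL^0$ and the two term complexes
\[
\CL^n\longrightarrow\fg^*\ot\CL^{n-1},\qquad\varphi\mapsto-u^a\ot\iota_a\varphi\qquad(n\ge1).
\]
Each one of these maps is an isomorphism. Hence $\epsilon$ induces a quasi-isomorphism of the
associated graded complexes, and so it is a quasi-isomorphism.\qed

\bigskip

\noindent{\bf Proof of Lemma~\ref{le3.2}.}\enspace Let $U$ be the cone of $\phi$. It is acyclic,
bounded below and free as a graded $W$-module, and $\ov U$ is the cone of $\ov\phi$. Assume that
$\ov U$ is not acyclic, and let $q$ be the least degree such that $\HS^q(\ov U)\ne0$. The exact
sequence
\[
\HS^q(\ov X)\longrightarrow\HS^q(\ov U)\longrightarrow\HS^{q+1}(\ov Z)
\]
is compatible with the differentials $d_1$ of the three spectral sequences.

If the first map is not zero, then its image is killed by $d_1$, because $X$ is untwisted. If it is
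zero, then the second map is injective, and it remains injective after tensoring with $W^1$. In
that case $d_1$ kills all of $\HS^q(\ov U)$, because $Z$ is untwisted. So $E_2^{0q}\ne0$ in the
spectral sequence of $U$.

No differential arrives at this term. For $r\ge2$, the target $E_r^{r,q-r+1}$ of the differential
that leaves it is zero, by the choice of $q$. Hence $E_\infty^{0q}\ne0$, which contradicts the
acyclicity of $U$.\qed

\begin{thebibliography}{F-H-T}

\bibitem[B-W]{B-W} D. Burde and F. Wagemann,
{\em Sympathetic Lie algebras and adjoint cohomology for Lie algebras},
arXiv:1908.05963.

\bibitem[F-H-T]{F-H-T} Y. F\'elix, S. Halperin and J.-C. Thomas,
{\em Rational homotopy theory},
Graduate Texts in Mathematics, vol.~205, Springer (2001).

\bibitem[G]{G} T. G. Goodwillie,
{\em Cyclic homology, derivations, and the free loopspace},
Topology, vol.~24 (1985) 187--215.

\bibitem[H-S]{H-S} G. Hochschild and J.-P. Serre,
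{\em Cohomology of Lie algebras},
Ann. of Math., vol.~57 (1953) 591--603.

\bibitem[Ka]{Ka} J. Kalkman,
{\em BRST model for equivariant cohomology and representatives for the equivariant Thom class},
Comm. Math. Phys., vol.~153 (1993) 447--463.

\bibitem[Ko]{Ko} B. Kostant,
{\em Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math., vol.~74 (1961) 329--387.

\bibitem[L-P]{L-P} J.-L. Loday and T. Pirashvili,
{\em Universal enveloping algebras of Leibniz algebras and (co)homology},
Math. Ann., vol.~296 (1993) 139--158.

\bibitem[L1]{L1} J. Lodder,
{\em Lie algebras of Hamiltonian vector fields and symplectic manifolds},
J. Lie Theory, vol.~18 (2008) 897--914.

\bibitem[L2]{L2} J. Lodder,
{\em A structure theorem for Leibniz homology},
arXiv:1104.0972.

\bibitem[M]{M} J. Mostovoy,
{\em Differential graded Lie algebras and Leibniz algebra cohomology},
arXiv:1910.03754.

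\bibitem[N]{N} P. Ntolo,
{\em Homologie de Leibniz d'alg\`ebres de Lie semi-simples},
C. R. Acad. Sci. Paris, vol.~318 (1994) 707--710.

\bibitem[P1]{P1} T. Pirashvili,
{\em On Leibniz homology},
Ann. Inst. Fourier, vol.~44 (1994) 401--411.

\bibitem[P2]{P2} T. Pirashvili,
{\em On strongly perfect Lie algebras},
Comm. Algebra, vol.~41 (2013) 1619--1625.

\bibitem[P3]{P3} T. Pirashvili,
{\em A counterexample to a proposition of Feldvoss--Wagemann and Burde--Wagemann},
arXiv:1908.11596.

\end{thebibliography}
\end{document}
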